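\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conj}{conj}

\begin{document}

\title[Maps with $c$-convex potentials in metric measure spaces]{On the geometry of maps with $c$-convex potentials in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a regularity theory for optimal transport that uses no derivatives of the cost and no smooth structure on the space. On a compact metric measure space satisfying Loeper's maximum principle and a measure contraction property along $c$-segments, the optimal map for the squared distance between two comparable densities is a bi-H\"older homeomorphism, with explicit constants. The hypotheses are closed under measured Gromov--Hausdorff convergence, including collapse. They hold on every closed Riemannian manifold with the weak Ma--Trudinger--Wang property, with constants depending only on the dimension and the ratio of diameter to conjugate radius. Regularity therefore persists on the singular limits of such manifolds.
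\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main result}
Let $(X,d)$ be a compact metric space of diameter $D$, let $\m$ be a Borel probability measure on $X$, and put $c=d^2/2$. Given probability measures $\mu=\rho\,\m$ and $\bar\mu=\bar\rho\,\m$, consider the optimal transport problem
\begin{equation}\label{OT}
\min\Big\{\int_{X\times X}c\,d\pi\ \Big|\ \pi\text{ has marginals }\mu\text{ and }\bar\mu\Big\}.
\end{equation}
We ask when the solution is induced by a continuous map, if $X$ is allowed to be singular.

Our answer involves four conditions, stated in Subsection~\ref{sec:setup}. Conditions \eqref{Chart} and \eqref{gLp} say that $X$ has convex exponential charts in which Loeper's maximum principle holds. Conditions \eqref{MCP} and \eqref{cMCP} limit the loss of measure when a set is contracted along geodesics or along $c$-segments. They involve constants $N\ge1$ and $\kappa\in(0,1]$ respectively.

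\begin{thm}\label{thm:main}
Suppose $(X,d,\m)$ satisfies \eqref{Chart}, \eqref{gLp}, \eqref{MCP} and \eqref{cMCP}, and that
\[
\Lambda^{-1}\le \frac{\rho(x)}{\bar\rho(y)}\le\Lambda\qquad\text{for a.e. }(x,y)\in X\times X.
\]
Then \eqref{OT} has a unique solution. It is induced by a homeomorphism $T:X\to X$, and for all $x,x'\in X$
\[
d\big(T^{\pm1}(x),T^{\pm1}(x')\big)\le 7\,D^{1-\gamma}\,d(x,x')^{\gamma},\qquad \gamma=\frac{\sqrt\kappa}{C^N\Lambda},
\]
where $C$ is an absolute constant.
\end{thm}

For $n\ge2$ and $L\ge1$, let $\cM(n,L)$ be the class of smooth, closed, connected Riemannian $n$-manifolds $M$ that satisfy the weak Ma--Trudinger--Wang condition \eqref{A3w} and $\diam M\le L\conj M$, where $\conj M$ is the conjugate radius. Each carries its normalized volume. Every closed manifold satisfying \eqref{A3w} belongs to such a class. An upper bound on sectional curvature times squared diameter determines $L$, and no lower bound on the volume or the injectivity radius is imposed.

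\begin{cor}\label{cor:limits}
The conclusion of Theorem~\ref{thm:main} holds with $\gamma=\gamma_0(n,L)/\Lambda$ on every member of $\cM(n,L)$, and on every compact measured Gromov--Hausdorff limit of members of $\cM(n,L)$.
\end{cor}

The limit may have lower dimension, singular points and boundary, and its measure may degenerate. Theorem~\ref{thm:main} also applies directly to weighted convex bodies and to certain cone surfaces with irrational angles (Examples~\ref{ex:body} and~\ref{ex:triangle}).

Our main task is to bound the oscillation $\omega(h)$ of a potential on sections of height $h$ (Definition~\ref{def:sections}). Theorem~\ref{thm:main} follows quickly from this bound.

\begin{thm}\label{thm:sections}
Under the assumptions of Theorem~\ref{thm:main}, with $D=1$, one has $\omega(h)\le 2h^{2\gamma}$ for all $h>0$.
\end{thm}

\subsection{History of the problem}
For the Euclidean cost and bounded densities, H\"older continuity of optimal maps is due to Caffarelli \cite{C90,C92,C92b}. Jhaveri and Savin \cite{JS22} extended the global result to measures that are doubling on convex sets. For general costs, Ma, Trudinger and Wang \cite{MTW05,TW09} found the relevant fourth order condition. Loeper \cite{L09} proved that it is necessary for continuity and recast it as a maximum principle; see also \cite{KM10}. Figalli, Kim and McCann \cite{FKM13} carried Caffarelli's theory over to $C^4$ costs satisfying \eqref{A3w}. Guillen and Kitagawa \cite{GK15} lowered the requirement to $C^3$ by means of a quantitative quasiconvexity condition, and observed that regularity of a cost is then preserved under $C^3$ limits.

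On a closed manifold the cost is singular at the cut locus. Loeper and Villani \cite{LV10} and Figalli, Rifford and Villani \cite{FRV11} obtained continuity under strengthened hypotheses, and \cite{FRV11} shows that \eqref{A3w} is necessary. Two recent manuscripts of OpenAI settle the case of a fixed smooth manifold. The first \cite{OAI1} proves that \eqref{A3w} implies convexity of the injectivity domains and Loeper's principle across the cut locus. The second \cite{OAI2} proves that optimal maps are bi-H\"older. Its exponent is not explicit, and its constants depend on the particular metric.

Villani \cite{V08} showed that, under suitable assumptions, the Ma--Trudinger--Wang condition survives Gromov--Hausdorff limits. Synthetic versions of related conditions appear in \cite{LPZ19,LTV24}. Optimal maps are known to exist almost everywhere on Alexandrov spaces and on non-branching spaces with lower Ricci bounds \cite{B08,G12,CH15}. These works leave open whether a synthetic condition implies continuity of the map on a singular space.

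\subsection{Outline of the method}
Caffarelli's method normalizes a section by John's lemma and plays an Aleksandrov estimate against a growth estimate. The proof in \cite{OAI2} compares determinants of second order jets. We use neither normalization nor jets, and count measure directly.

Suppose the oscillation of the potential on sections stays nearly constant over a range of heights. We fix one end $y_*$ of a nearly flat section and maximize a function $\Phi(y_0,y)$ of a \emph{far end} $y_0$ and a \emph{center} $y$. Let $\cC(\delta)$ be the set of centers that are optimal up to an error $\delta^2$. We pass from $\cC(\delta)$ to a set of base points, from these to a set of far ends, and from these back to centers. Each passage is a contraction along geodesics or $c$-segments. The outcome is
\[
\m(\cC(C\delta))\ge \frac{\kappa q^2}{C\Lambda^2}\,\m(\cC(\delta))\qquad\text{for all small }\delta,
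\]
where $q$ is large when the range of heights is long. Thus $\m(\cC(\delta))$ decays like a high power of $\delta$. This is impossible, because $\cC(\delta)$ contains a ball of radius comparable to $\delta^2$.

\subsection{The contributions of this paper}
The main contribution is Theorem~\ref{thm:main}. To our knowledge it is the first continuity theorem for optimal maps whose hypotheses are purely metric and measure theoretic. It needs only the qualitative form of Loeper's principle, rather than the quantitative form of \cite{GK15}. The second contribution is Corollary~\ref{cor:limits}. It recovers the main theorem of \cite{OAI2} and shows that regularity itself is stable under collapse, within $\cM(n,L)$.

Several ideas are borrowed. From \cite{OAI2} we take the use of the oscillation of the potential to measure a section, the choice of a scale where this oscillation stalls, and the use of two scalar modifications of the potential. Lemma~\ref{lem:MTW} is a uniform version of the comparison of exponential Jacobians proved there for a fixed metric, and uses the same conjugation device. Maximum principles involving three points also appear in \cite{HLT26}. Lemma~\ref{lem:contraction} follows the arguments of \cite{G12,CH15}. The counting argument of Section~\ref{sec:measure}, which replaces all second order analysis, is new.

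We treat only the squared distance, with both marginals comparable to one reference measure. We also do not decide whether the dependence on $L$ in Corollary~\ref{cor:limits} can be removed; it enters only through $\kappa$.

\subsection{Organization of paper}
Section~\ref{sec:elements} states the hypotheses, verifies them on manifolds and shows that they pass to limits. Section~\ref{sec:intermediate} treats contraction along geodesics. Section~\ref{sec:extremal} sets up the extremal problem, and Section~\ref{sec:measure} proves the three measure estimates. The theorems are proved in Section~\ref{sec:end}.

\section{Elements of $c$-convex geometry}\label{sec:elements}

\subsection{Set up and notation}\label{sec:setup}
The hypotheses on $(X,d,\m)$ are the following.

\medskip
\noindent\textbf{\underline{Convex charts.}} For each $x\in X$ there are a compact convex subset $P_x\ni0$ of a Euclidean space, a Borel measure $\sigma_x$ on $P_x$, and a $1$-Lipschitz surjection $e_x:P_x\to X$, such that
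\begin{equation}\tag{Chart}\label{Chart}
d(x,e_x(p))=|p|\quad\text{for all }p\in P_x,\qquad (e_x)_\#\sigma_x=\m .
\end{equation}

\begin{DEF}
A \emph{lift of $y$ at $x$} is a point of $e_x^{-1}(y)$. A \emph{$c$-segment with respect to $x$ from $y_0$ to $y_1$} is the image under $e_x$ of a segment joining a lift of $y_0$ to a lift of $y_1$.
\end{DEF}

\noindent\textbf{\underline{Loeper's property.}} For all $x,z\in X$,
\begin{equation}\tag{gLp}\label{gLp}
p\mapsto c(x,e_x(p))-c(z,e_x(p))\quad\text{is quasiconvex on }P_x .
\end{equation}

\noindent\textbf{\underline{Contraction along geodesics.}} For all $x$, Borel sets $E\subset P_x$ and $t\in(0,1]$,
\begin{equation}\tag{MCP}\label{MCP}
\sigma_x(tE)\ge t^N\sigma_x(E).
\end{equation}

\noindent\textbf{\underline{Contraction along $c$-segments.}} For all $x$, $p_1\in P_x$, Borel sets $E\subset\{p\in P_x\mid |p|>|p_1|\}$ and $t\in[0,\frac14]$,
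\begin{equation}\tag{cMCP}\label{cMCP}
\sigma_x\big((1-t)E+tp_1\big)\ge\kappa\,\sigma_x(E).
\end{equation}

Condition \eqref{MCP} is the measure contraction property \cite{O07}, written in the chart. Condition \eqref{cMCP} is a one-sided form of doubling on convex sets.

All four conditions are scale invariant, and there is nothing to prove if $X$ is a point. So we normalize $D=1$ from now on. Then $c$ is $1$-Lipschitz in each variable. We will use that $\m(e_x(E))\ge\sigma_x(E)$ for compact $E\subset P_x$. In particular, taking $E=P_x$ in \eqref{MCP},
\begin{equation}\label{eq:balls}
\m(\bar B(x,r))\ge r^N\qquad(0<r\le1).
\end{equation}

\subsection{$c$-convex functions}
By Kantorovich duality \cite[Chapter 5]{V09} there are $1$-Lipschitz functions $u,v$ with
\[
u(x)=\max_y\{-c(x,y)-v(y)\},\qquad v(y)=\max_x\{-c(x,y)-u(x)\},
\]
such that every solution of \eqref{OT} is supported in $\Gamma=\{G=0\}$, where
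\[
G(x,y)=u(x)+v(y)+c(x,y)\ge0 .
\]
We regard $\Gamma$ as a set-valued map. Both $\Gamma(x)$ and $\Gamma^{-1}(y)$ are always nonempty. For compact $A$ we have $\mu(A)\le\bar\mu(\Gamma(A))$ and $\bar\mu(A)\le\mu(\Gamma^{-1}(A))$. Hence
\begin{equation}\label{eq:mass}
\m(A)\le\Lambda\,\m(\Gamma(A)),\qquad \m(A)\le\Lambda\,\m(\Gamma^{-1}(A)).
\end{equation}
This is the only way in which the densities enter.

\begin{DEF}\label{def:sections}
The \emph{section} at $x$ of height $h\ge0$ is $S(x,h)=\{y\mid G(x,y)\le h\}$. We put
\[
\omega(h)=\max\{v(y)-v(y')\mid x\in X,\ y,y'\in S(x,h)\}.
\]
\end{DEF}

The function $\omega$ is nondecreasing, upper semicontinuous, and at most $1$.

\begin{lem}\label{lem:diam}
The set $e_x^{-1}(S(x,h))$ is convex, and any two of its points satisfy $|p-p'|^2\le8(h+\omega(h))$.
\end{lem}

\begin{proof}
The function $G(x,e_x(p))=u(x)+\max_z\{c(x,e_x(p))-c(z,e_x(p))-u(z)\}$ is quasiconvex by \eqref{gLp}. This gives convexity. On the set in question $|p|^2/2=G-u(x)-v$ has oscillation at most $h+\omega(h)$. Now use the identity $\frac12|p|^2+\frac12|p'|^2-|\frac{p+p'}2|^2=\frac14|p-p'|^2$.
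\end{proof}

\subsection{The Ma--Trudinger--Wang condition and \eqref{cMCP}}
Let $M$ be a closed Riemannian manifold, and let $I(x)\subset T_xM$ be the open injectivity domain. For $p\in I(x)$ let $A(p)$ be the Hessian of $c(\cdot,\exp_xp)$ at $x$, and let $J(p)$ be the Jacobian of $\exp_x$. The weak Ma--Trudinger--Wang condition is
\begin{equation}\tag{A3w}\label{A3w}
\frac{d^2}{dt^2}\Big|_{t=0}A(p+t\eta)(\xi,\xi)\le0\qquad\text{for all }x,\ p\in I(x),\ \xi\perp\eta .
\end{equation}
It implies that the sectional curvature is nonnegative \cite{L09}. The next result is used only for Corollary~\ref{cor:limits}.

\begin{thm}[{\cite[Corollaries 4.9 and 4.10]{OAI1}}]\label{thm:OAI}
If $M$ is smooth, closed and connected, $\dim M\ge2$, and \eqref{A3w} holds, then each $I(x)$ is convex. Moreover, for any pair $u,v$ related as above, the function $p\mapsto G(x,\exp_xp)$ has convex sublevel sets in $\overline{I(x)}$.
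\end{thm}

\begin{lem}\label{lem:MTW}
Every $M\in\cM(n,L)$ satisfies the four conditions, with $N=n$ and $\kappa=\kappa(n,L)$.
\end{lem}

\begin{proof}
Take $P_x=\overline{I(x)}$, $e_x=\exp_x$ and $\sigma_x=J\,dp/\mathrm{vol}(M)$. Theorem~\ref{thm:OAI} with $v=-c(z,\cdot)$ gives \eqref{gLp}. The Rauch and Bishop comparison theorems give \eqref{Chart} and \eqref{MCP}. In this proof, constants depend only on $n$ and $L$. It remains to show that
\begin{equation}\label{eq:Jgoal}
J((1-t)p_0+tp_1)\ge C^{-1}J(p_0)\qquad\text{if }|p_0|\ge|p_1|,\ \ 0\le t\le\tfrac14 .
\end{equation}
By continuity we may assume $p_0,p_1\in I(x)$. Put $B(p)=I-A(p)$ and $Q(p)=(2I+B(p))^{-1}$. Recall that $B(p)\ge0$ and $B(p)p=0$.

\emph{Step 1.} We claim that for $p\in I(x)$ and $0\le\delta\le\frac12$,
\begin{equation}\label{eq:radial}
C^{-1}\le \frac{J(p)}{\det Q(p)}\le C,\qquad C^{-1}\delta I\le Q((1-\delta)p)\le 2Q(p)+C\delta I .
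\end{equation}
Let $\mathcal R(t)\ge0$ be the curvature operator in the Jacobi equation along $\exp_x(tp)$. The index form is nonnegative on time intervals of length $1/L$. Test it on a parallel field times a piecewise linear cutoff equal to $1$ on the middle third of such an interval. Summing over a frame and over intervals gives $\int_0^1\operatorname{tr}\mathcal R\le C$. By Gronwall's inequality, the fundamental matrix of the Jacobi equation and its inverse are bounded on $[0,1]$.

Let $Y,Z$ be the Jacobi tensors with $Y(0)=Z'(0)=0$ and $Y'(0)=Z(0)=I$. It follows that $Y,Z$ are bounded and $YY^T+ZZ^T\ge C^{-1}I$. We have the standard identities $A(tp)/t=Y^{-1}Z$ and $(Y^{-1}Z)'=-Y^{-1}Y^{-T}$. For $t\in[\frac12,1]$ put
\[
U(t)=3I-Y^{-1}Z=(3-t^{-1})I+t^{-1}B(tp)\ge I .
\]
Then $I+(3I-U)^2\le5U^2$, so $YY^T+ZZ^T\le5(YU)(YU)^T$. Thus $YU=3Y-Z$ and its inverse are bounded. Since $J(p)=\det Y(1)$ and $U(1)^{-1}=Q(p)$, the first part of \eqref{eq:radial} follows. The second part follows from
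\[
(U^{-1})'=-(YU)^{-1}(YU)^{-T},\qquad \tfrac12Q(tp)\le U(t)^{-1}\le2Q(tp).
\]

\emph{Step 2.} Let $t\le\frac18$, $p=(1-t)p_0+tp_1$, and assume $p_0\neq0$. Let $\nu\in(0,\frac12]$ be the $j$-th smallest eigenvalue of $Q(p_0)$. Put $p_1'=(1-\nu)p_1$ and $\eta=p_0-p_1'$. The segment $[p_0,p_1']$ contains a point
\[
p'=p_0-t'\eta=(1-\delta')p,\qquad 0\le t'\le2t,\quad 0\le\delta'\le2t\nu ;
\]
indeed, take $(1-\delta')^{-1}=1-t+t/(1-\nu)$. Since $|p_0|\ge|p_1'|$, we have $a:=\ip{p'}{\eta}\ge|\eta|^2/4$.

For any $\xi$, the vector $\xi-a^{-1}\ip{\xi}{\eta}p'$ is orthogonal to $\eta$. Apply \eqref{A3w} to it along $[p_0,p_1']$, and use $B(w)w=0$ at $w=p',p_0,p_1'$. This gives
\[
B(p')\le T_0B(p_0)T_0+t'\,T_1B(p_1')T_1,\qquad T_0=I+\frac{t'}{a}\eta\otimes\eta,\quad T_1=I-\frac{1-t'}{a}\eta\otimes\eta .
\]
Here $I\le T_0\le2I$ and $\|T_1\|\le3$, while $B(p_1')\le C\nu^{-1}I$ by \eqref{eq:radial}. Hence
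\[
Q(p')^{-1}\le T_0Q(p_0)^{-1}T_0+Ct\nu^{-1}I,
\]
and the $j$-th smallest eigenvalue of $Q(p')$ is at least $\nu/(4+Ct)$. By \eqref{eq:radial}, $Q(p')\le2Q(p)+Ct\nu I$. So if $t\le t_0(n,L)$, the $j$-th smallest eigenvalue of $Q(p)$ is at least $\nu/20$. This holds for every $j$, which proves \eqref{eq:Jgoal} for $t\le t_0$.

Finally, write $p_s=(1-s)p_0+sp_1$. For $s\le\frac14$ we have $|p_s|\ge|p_{1/2}|$. Applying the case just proved to $[p_s,p_{1/2}]$ advances $s$ by any amount up to $t_0/4$. A bounded number of such steps gives \eqref{eq:Jgoal}.
\end{proof}

\subsection{Limits and examples}

\begin{lem}\label{lem:limit}
Suppose that $(X_i,d_i,\m_i)$ satisfy the four conditions with the same $N,\kappa$ and with charts in the same $\R^n$. Then so does any compact measured Gromov--Hausdorff limit $(X,d,\m)$.
\end{lem}

\begin{proof}
Realize the convergence inside one compact metric space, and let $x_i\to x$. Along a subsequence, $P_{x_i}$ converges to a compact convex set $P_x$, the maps $e_{x_i}$ converge uniformly to a $1$-Lipschitz surjection $e_x$, and $\sigma_{x_i}$ converges weakly to a measure $\sigma_x$. Conditions \eqref{Chart} and \eqref{gLp} pass to the limit.

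Condition \eqref{cMCP} is equivalent to the inequality
\[
\kappa\int\varphi\,d\sigma_x\le\int\varphi\Big(\frac{p-tp_1}{1-t}\Big)\,d\sigma_x(p)
\]
for all continuous $\varphi\ge0$ with compact support in $\{|p|>|p_1|\}$. It passes to the limit once $p_1$ is approximated by points of $P_{x_i}$. The same argument applies to \eqref{MCP}.
\end{proof}

The proof also shows that it is enough to have charts in a fixed $\R^n$ at a dense set of points.

\begin{ex}\label{ex:body}
Let $X\subset\R^n$ be a convex body and $\m=f\,dx$, where $f^{1/(N-n)}$ is concave for some $N>n$. The conditions hold with $P_x=X-x$ and $\kappa=(3/4)^N$.
\end{ex}

\begin{ex}\label{ex:triangle}
Let $X$ be the double of an acute triangle, with normalized area, and let $x$ be interior to one face. The distance from $x$ to a point of the other face is the least of its planar distances to the three reflections of $x$ in the sides. Their Voronoi cells cut that face into three triangles, which meet at the isogonal conjugate of $x$. Unfolding gives a convex hexagon $P_x$, in whose interior $e_x$ is a local isometry. Since $X$ has nonnegative curvature, the function in \eqref{gLp} is convex. The conditions hold with $N=2$ and $\kappa=9/16$.
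\end{ex}

\section{Intermediate points}\label{sec:intermediate}

We say that $x'$ is a \emph{$t$-point of $(x,y)$} if $d(x,x')=t\,d(x,y)$ and $d(x',y)=(1-t)d(x,y)$. For instance, $e_x(tp)$ is one whenever $p$ is a lift of $y$ at $x$. For $0<t<1$ and any three points,
\begin{equation}\label{eq:triangle}
c(x,y)\le\frac{c(x,x')}{t}+\frac{c(x',y)}{1-t},
\end{equation}
with equality exactly when $x'$ is a $t$-point of $(x,y)$.

\begin{lem}\label{lem:points}
Let $0<t<1$ and let $x'$ be a $t$-point of $(x,y)$.
\begin{enumerate}
\item The point $x$ is determined by $t,x',y$, and $y$ is determined by $t,x,x'$. If $x$ is itself a $\tau$-point of some $(z,y)$ with $0<\tau<1$, then $x'=e_x(tp)$ for every lift $p$ of $y$ at $x$.
\item For every $y'$,
\[
c(x',y')-c(x',y)\ge(1-t)\big(c(x,y')-c(x,y)\big).
\]
Equality implies that $x'$ is a $t$-point of $(x,y')$.
\item If $x'=e_x(tp)$ and $p,p'$ are lifts of $y,y'$ at $x$, the two sides in (2) differ by at most $t|p-p'|^2/2$.
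\end{enumerate}
\end{lem}

\begin{proof}
Let $a,a'$ be lifts of $x,y$ at $x'$. Then $|a-a'|\ge d(x,y)=|a|+|a'|$, so $(1-t)a+ta'=0$. This gives the first sentence of (1). In the second sentence, $x$ is a $\tau'$-point of both $(z,x')$ and $(z,e_x(tp))$, with the same $\tau'\in(0,1)$. So the first sentence applies.

For (2), subtract the equality case of \eqref{eq:triangle} for $y$ from \eqref{eq:triangle} for $y'$. For (3), use $c(x',y')\le|tp-p'|^2/2$ and
\[
|tp-p'|^2-(1-t)^2|p|^2=(1-t)(|p'|^2-|p|^2)+t|p-p'|^2 .\qedhere
\]
\end{proof}

Let $\psi$ be continuous on a nonempty compact set $F\subset X$. We call $(x,x',y)$ a \emph{$\psi$-triple at time $t$} if $y$ minimizes $c(x,\cdot)+\psi$ on $F$ and $x'$ is a $t$-point of $(x,y)$.

\begin{lem}\label{lem:contraction}
Let $0<t<1$.
\begin{enumerate}
\item A $\psi$-triple at time $t$ is determined by its middle point.
\item For $\m$-almost every $x$, the function $c(x,\cdot)+\psi$ has only one minimizer on $F$.
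\item Let $A,A'$ be compact. If every $x\in A$ belongs to a $\psi$-triple $(x,x',y)$ at time $t$ with $x'\in A'$, then $\m(A')\ge(1-t)^N\m(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x_i,x',y_i)$, $i=1,2$, be two triples. By Lemma~\ref{lem:points}(2),
\[
c(x',y_2)-c(x',y_1)\ge(1-t)(c(x_1,y_2)-c(x_1,y_1))\ge(1-t)(\psi(y_1)-\psi(y_2)).
\]
Exchanging the indices shows that equality holds. So $x'$ is a $t$-point of $(x_1,y_2)$, and Lemma~\ref{lem:points}(1) gives (1).

Let $A_t$ be the compact set of \emph{all} middle points of triples with $x\in A$. We first show that
\begin{equation}\label{eq:weak}
\m(A_t)\ge(1-t)^N\m(A).
\end{equation}
Suppose $F$ is finite, and let $A^y$ be the set of $x\in A$ for which $y$ is a minimizer. The sets $e_y\big((1-t)e_y^{-1}(A^y)\big)$ lie in $A_t$ and are disjoint by (1). By \eqref{MCP} they have measure at least $(1-t)^N\m(A^y)$. This proves \eqref{eq:weak} for finite $F$. In general, approximate $F$ by finite subsets. The corresponding sets eventually lie in any given neighborhood of $A_t$, so \eqref{eq:weak} follows.

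If (2) fails, there are disjoint compact sets $F_1,F_2\subset F$ and a compact $A$ with $\m(A)>0$, such that each $x\in A$ has a minimizer in both $F_1$ and $F_2$. Apply \eqref{eq:weak} with $F_1$ and with $F_2$. By (1) we get two disjoint subsets of the closed $t$-neighborhood of $A$, each of measure at least $(1-t)^N\m(A)$. This is absurd as $t\to0$.

For (3), put $\psi_t(x')=t\min_{y\in F}\{c(x',y)/(1-t)+\psi(y)\}$. By \eqref{eq:triangle}, the middle point of any triple starting at $x$ minimizes $c(x,\cdot)+\psi_t$. By (2), this middle point is unique for almost every $x$. Now apply \eqref{eq:weak} to compact subsets of $A$ consisting of such points.
\end{proof}

\section{An extremal problem for sections}\label{sec:extremal}

From now on $C$ denotes absolute constants. Put
\[
K=400,\qquad H=40K,\qquad q=\frac{C_*^N\Lambda}{\sqrt\kappa},\qquad \alpha=\frac1{30H^2q},
\]
where $C_*$ is a large absolute constant, fixed in Section~\ref{sec:end}. In particular $q\ge N$, and $q$ exceeds any absolute constant that we need it to. We will show that $\omega(h)\le2h^\alpha$ for all $h>0$. Throughout this section and the next we suppose, for a contradiction, that this fails at some $h_1>0$.

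\subsection{Choice of scale}
Let $b$ maximize $\omega(h)/h^\alpha$ over $h\ge h_1$, and put $\ell=\omega(b)$ and $\theta=b/\ell$. Since $2b^\alpha<\ell\le1$, we have $\theta<b^{1-\alpha}<2^{1-1/\alpha}$. Also $h^\alpha\le1+\alpha h$. Therefore
\begin{equation}\label{eq:plateau}
\theta\le q^{-3},\qquad \omega(hb)\le(1+\alpha h)\ell\quad\text{for all }h\ge0 .
\end{equation}
Choose $x_*$ and $y_*,y^*\in S(x_*,b)$ with $v(y_*)-v(y^*)=\ell$. Define the \emph{level} and the \emph{relative height} of a point $y$ by
\[
s(y)=\frac{v(y_*)-v(y)}{\ell},\qquad g_x(y)=\frac{G(x,y)-G(x,y_*)}{b}.
\]
Thus $s(y_*)=g_x(y_*)=0$, $s(y^*)=1$, and
\begin{equation}\label{eq:split}
c(x,y)-c(x,y_*)=\ell\,s(y)+b\,g_x(y).
\end{equation}
By \eqref{eq:plateau} and Lemma~\ref{lem:diam}, if $y,y'\in S(x,Hb)$ have lifts $p,p'$ at $x$, then
\begin{equation}\label{eq:size}
|s(y)-s(y')|\le2,\qquad |p-p'|^2\le24\ell .
\end{equation}
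Lemma~\ref{lem:points} now takes the following form. If $x'$ is a $\theta r$-point of $(x,y)$, then for every $y'$
\begin{equation}\label{eq:shift}
g_{x'}(y')-g_{x'}(y)=(1-\theta r)\big(g_x(y')-g_x(y)\big)+r\big(s(y)-s(y')+\vartheta\big)
\end{equation}
with $\vartheta\ge0$. Moreover $\vartheta\le12$ if $y,y'\in S(x,Hb)$ and $x'=e_x(\theta rp)$ for a lift $p$ of $y$.

\subsection{The functional}
Define two functions of the level,
\[
k(s)=100K\,(0.9-s)_+^2,\qquad \beta(s)=\min\Big\{1-K,\ -K-H+H\big(1+q(s-1)\big)_+^2\Big\}.
\]
The function $k$ is convex, with $0\le k''\le200K$. We have $\beta(1)=-K$, and $\beta=-K-H$ for $s\le1-\frac1q$. On $(-\infty,1+\frac1{3Hq}]$ the minimum is given by its second term, so $\beta$ is convex there. Put
\begin{gather*}
W(x,y_0)=\beta(s(y_0))-g_x(y_0),\qquad V(y_0,y)=\min_{x\in X}\big\{g_x(y)+W(x,y_0)_+\big\},\\
\Phi(y_0,y)=V(y_0,y)-k(s(y)),\qquad \Phi_*=\max_{X\times X}\Phi .
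\end{gather*}
These functions are Lipschitz. Loeper's property gives a lower bound for $V$.

\begin{lem}\label{lem:segment}
Suppose $W(x,y_0)\ge-\varepsilon$ with $\varepsilon\ge0$, and $y$ lies on a $c$-segment with respect to $x$ from $y_0$ to $y_*$. Then $V(y_0,y)\ge g_x(y)-\varepsilon$. In particular,
\[
g_x(y)\le\Phi_*+k(s(y))+\varepsilon .
\]
\end{lem}

\begin{proof}
For every $z$, \eqref{gLp} and \eqref{eq:split} give
\[
g_x(y)-g_z(y)\le\big(g_x(y_0)-g_z(y_0)\big)_+=\big(W(z,y_0)-W(x,y_0)\big)_+\le W(z,y_0)_++\varepsilon.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:test}
We have $\Phi_*\ge2-K$.
\end{lem}

\begin{proof}
Let $p$ be a lift of $y^*$ at $x_*$, and put $x(r)=e_{x_*}(\theta rp)$. By \eqref{eq:shift} with $y=y^*$ and $y'=y_*$,
\[
r-1\le-g_{x(r)}(y^*)\le13r+1 .
\]
So $g_x(y^*)=-K$, that is $W(x,y^*)=0$, at some $x=x(r)$ with $\frac{K-1}{13}\le r\le K+1$. Choose $y$ with $s(y)=0.9$ on a $c$-segment with respect to $x$ from $y^*$ to $y_*$. Since $g_{x_*}(y)-g_{x_*}(y^*)\ge-1$, \eqref{eq:shift} gives
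\[
g_x(y)\ge-K-1+r/10\ge2-K .
\]
As $k(0.9)=0$, Lemma~\ref{lem:segment} finishes the proof.
\end{proof}

\subsection{Transport rays through a nearly optimal center}

\begin{lem}\label{lem:ray}
Let $0<\delta\le\frac1{4K}$ and $\Phi(y_0,y)\ge\Phi_*-\delta^2$. Let $(z,y)\in\Gamma$, and let $p$ be a lift of $y$ at $z$. For $0\le r\le2K$ put $x(r)=e_z(\theta rp)$ and $a(r)=g_{x(r)}(y)$. Then $-K+\frac32\le V(y_0,y)\le0$ and $s(y)\ge0.8$, and the following hold.
\begin{enumerate}
\item We have $G(x(r),y_*)\le Hb$, and $g_{x(r)}(y')\ge a(r)-r(s(y')-s(y))$ for all $y'$.
\item If $r\le r'$, then $\frac12(r'-r)\le a(r)-a(r')\le C(r'-r)$.
\item There are $0<r_1\le r_2\le2K$ such that $W(x(r),\cdot)\le0$ for all $r\le r_1$, and
\[
W(x(r_2),y_0)=0,\qquad r_2-r_1\le2\delta^2,\qquad |r_1+k'(s(y))|\le C\delta .
\]
\item We have $s(y)+\frac1{4K}\le s(y_0)\le1+\alpha H$ and $\beta(s(y_0))\ge-H$.
\end{enumerate}
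\end{lem}

\begin{proof}
Write $V=V(y_0,y)$ and $h_0=G(z,y_*)/b$. Then $a(0)=-h_0$ and $W(z,\cdot)\le1-K+h_0$. Taking $x=z$ in the definition of $V$, and using Lemma~\ref{lem:test},
\[
\tfrac32-K+k(s(y))\le V\le\max\{-h_0,1-K\}\le0 .
\]
Hence $k(s(y))<K$, which gives $s(y)\ge0.8$. It also follows that $h_0\le K-\frac32$, so $W(z,\cdot)<0$.

(1) The second assertion is \eqref{eq:shift} with base point $z$, because $g_z(y')\ge g_z(y)$. Apply it to some $y'\in\Gamma(x(r))$. By \eqref{eq:plateau}, the number $h=G(x(r),y)/b$ satisfies $h\le2K(1+\alpha h)$, so $h\le4K$. Next, \eqref{eq:shift} with $y'=y_*$ gives $-a(r)\le h_0+14r\le29K$. Thus $G(x(r),y_*)\le33Kb$. In particular $y,y_*\in S(x(r),Hb)$ and $|a(r)|\le H$.

(2) Put $\tilde r=(r'-r)/(1-\theta r)$. Then $x(r')$ is a $\theta\tilde r$-point of $(x(r),y)$. It has the form $e_{x(r)}(\theta\tilde r\tilde p)$ for a lift $\tilde p$ of $y$, by Lemma~\ref{lem:points}(1) if $r>0$ and by definition if $r=0$. So \eqref{eq:shift} with $y'=y_*$ gives
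\[
a(r)-a(r')=\tilde r\big(s(y)+\vartheta+\theta a(r)\big),\qquad 0\le\vartheta\le12 .
\]

(3) and (4). By (2), $a(2K)\le-K<V$. The definition of $V$ then forces $W(x(2K),y_0)>0$. Let $r_1$ be the first zero of $r\mapsto\max W(x(r),\cdot)$, and let $r_2\ge r_1$ be the first zero of $r\mapsto W(x(r),y_0)$. By the definition of $V$,
\begin{equation}\label{eq:alower}
a(r)\ge V\ge\Phi_*+k(s(y))-\delta^2\qquad(0\le r\le r_2).
\end{equation}

Suppose that $r\le r_2$ and $W(x(r),y_1)=0$. Then $g_{x(r)}(y_1)\le1-K\le a(r)-\frac12$, and (1) gives $s(y_1)\ge s(y)+\frac1{4K}$. Also $y_1\in S(x(r),Hb)$ and $\beta(s(y_1))=g_{x(r)}(y_1)\ge-H$. Taking $r=r_2$ and $y_1=y_0$, and using \eqref{eq:plateau}, we obtain (4).

Now take $r=r_1$ and a point $y_1$ with $W(x(r_1),y_1)=0$. A $c$-segment with respect to $x(r_1)$ from $y_1$ to $y_*$ meets every level $s'\in[0,s(y)+\delta]$. By (1) and Lemma~\ref{lem:segment},
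\[
a(r_1)-r_1(s'-s(y))\le\Phi_*+k(s').
\]
For $s'=s(y)$, this and \eqref{eq:alower} give $a(r_1)-a(r_2)\le\delta^2$. Hence $r_2-r_1\le2\delta^2$ by (2). For $s'=s(y)\pm\delta$ they give
\[
\mp r_1\delta\le k(s(y)\pm\delta)-k(s(y))+\delta^2,
\]
which proves the last inequality in (3).
\end{proof}

\section{Three measure estimates}\label{sec:measure}

Fix a maximizer $(y_0^\sharp,y^\sharp)$ of $\Phi$, and write
\[
s_c=s(y^\sharp),\qquad s_f=s(y_0^\sharp),\qquad V_*=\Phi_*+k(s_c),\qquad \lambda=\beta'(s_f).
\]
By Lemma~\ref{lem:ray}, we have $-K\le V_*\le0$ and
\begin{equation}\label{eq:levels}
0.8\le s_c\le s_f-\tfrac1{4K},\qquad 1-\tfrac1q<s_f\le1+\alpha H,\qquad \beta(s_f)\ge-H .
\end{equation}
In particular $\beta''=2Hq^2$ near $s_f$, and $0<\lambda\le3Hq$. Let $\bar\beta(s)=\beta(s_f)+\lambda(s-s_f)$ be the tangent line.

\begin{DEF}
Let $\cC(\delta)$ be the compact set of points $y$ for which there is a $y_0$ with
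\[
\Phi(y_0,y)\ge\Phi_*-\delta^2,\qquad |s(y)-s_c|\le\delta,\qquad |s(y_0)-s_f|\le\delta/q .
\]
\end{DEF}

In this section $\delta>0$ is sufficiently small. How small may depend on everything fixed so far, including $b,\ell$ and $q$. The constants $C$ remain absolute.

\subsection{From centers to base points}

\begin{lem}\label{lem:one}
There are a number $r$ with $|r+k'(s_c)|\le C\delta$ and a compact set $R$ with
\[
\m(R)\ge\frac{\delta}{C\Lambda}\,\m(\cC(\delta)),
\]
such that every $x\in R$ satisfies the following.
\begin{enumerate}
\item[(R1)] $g_x(y')\ge V_*-r(s(y')-s_c)-C\delta^2$ for all $y'$.
\item[(R2)] $W(x,\cdot)\le0$ and $G(x,y_*)\le Hb$.
\item[(R3)] $W(x,y_0)\ge-C\delta^2$ for some $y_0$ with $|s(y_0)-s_f|\le\delta/q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R(r)$ be the compact set defined by (R1)--(R3), with a large absolute constant. Take $z\in\Gamma^{-1}(\cC(\delta))$, a point $y\in\cC(\delta)\cap\Gamma(z)$, and a corresponding $y_0$. Apply Lemma~\ref{lem:ray}. Let $r$ be the largest integer multiple of $\delta^2$ that is at most $r_1$. Then $|r+k'(s_c)|\le C\delta$ and $0\le r_2-r\le3\delta^2$. We claim that $x(r)\in R(r)$.

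Property (R2) is contained in Lemma~\ref{lem:ray}. Property (R1) follows from Lemma~\ref{lem:ray}(1), \eqref{eq:alower} and
\[
k(s(y))+r(s(y)-s_c)\ge k(s_c)-|r+k'(s_c)|\,\delta .
\]
For (R3), apply \eqref{eq:shift} from $x(r)$ to $x(r_2)$ with $y'=y_0$. Since $g_{x(r_2)}(y_0)<a(r_2)$ and $0\le s(y_0)-s(y)\le2$, we get
\[
g_{x(r)}(y_0)-a(r)\le g_{x(r_2)}(y_0)-a(r_2)+C\delta^2 .
\]
By Lemma~\ref{lem:ray}(2), $W(x(r),y_0)\ge W(x(r_2),y_0)-C\delta^2=-C\delta^2$. This proves the claim.

At most $C/\delta$ values of $r$ occur. For each of them, let $A(r)$ be the compact set of $z$ that belong to a $v$-triple $(z,x,y)$ at time $\theta r$ with $x\in R(r)$. These sets cover $\Gamma^{-1}(\cC(\delta))$. By \eqref{eq:mass}, one of them has measure at least $\delta\,\m(\cC(\delta))/(C\Lambda)$. Lemma~\ref{lem:contraction}(3) gives $\m(R(r))\ge(1-2K\theta)^N\m(A(r))\ge\frac12\m(A(r))$; the case $r=0$ is trivial.
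\end{proof}

\subsection{From base points to far ends}
The strong convexity of $\beta$ confines far ends to a thin range of levels.

\begin{lem}\label{lem:window}
Let $x\in R$ and $0\le\varepsilon\le1$, and suppose $\bar\beta(s(y))-g_x(y)\ge-\varepsilon$. Then
\[
W(x,y)\ge-\varepsilon,\qquad Hq^2(s(y)-s_f)^2\le\varepsilon .
\]
\end{lem}

\begin{proof}
Let $h=\max\{H,G(x,y)/b\}$. By (R2) and \eqref{eq:plateau}, $s(y)\le1+\alpha h$. Since $\beta(s_f)\le1-K$, we obtain
\[
h\le H+\lambda(s(y)-s_f)_+\le H+3Hq\big(\tfrac1q+\alpha h\big)\le4H+h/2 .
\]
So $h\le8H$ and $s(y)\le1+\frac1{3Hq}$. In this range $\beta$ is convex, hence $\beta\ge\bar\beta$. This gives the first assertion. With (R2), it also gives $(\beta-\bar\beta)(s(y))\le\varepsilon$.

For $s\ge1-\frac1q$ in this range, $(\beta-\bar\beta)(s)=Hq^2(s-s_f)^2$. For smaller $s$, convexity and \eqref{eq:levels} give
\[
(\beta-\bar\beta)(s)\ge Hq^2(s_f-1+\tfrac1q)^2=\beta(s_f)+K+H\ge K>\varepsilon .
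\]
The second assertion follows.
\end{proof}

\begin{lem}\label{lem:two}
There is a compact set $Y$ with
\[
\m(Y)\ge\frac{q}{C\Lambda\delta}\,\m(R),
\]
such that every $y\in Y$ satisfies $|s(y)-s_f|\le C\delta/q$, and $W(x,y)\ge-C\delta^2$ for some $x\in R$.
\end{lem}

\begin{proof}
Put $w(x)=\max_y\{\bar\beta(s(y))-g_x(y)\}$ and $\zeta=1+\theta\lambda\le2$. By \eqref{eq:split}, the maximizers for $w(x)$ are the minimizers of $c(x,\cdot)+\zeta v$. By (R2), (R3) and Lemma~\ref{lem:window},
\begin{equation}\label{eq:wR}
-C\delta^2\le w\le0\qquad\text{on }R .
\end{equation}
Let $t=\theta\delta^2$ and $R_0=R$. Define $R_{i+1}$ to be the set of middle points of all $(\zeta v)$-triples at time $t$ that start in $R_i$. We consider $0\le i\le q/\delta$. For these $i$ we have $Nit\le N\theta q\delta\le\frac12$, so Lemma~\ref{lem:contraction}(3) gives $\m(R_i)\ge\frac12\m(R)$. Let $Z=\bigcup_iR_i$, and let $Y$ be the set of all maximizers for $w$ at points of $Z$. Both sets are compact.

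\emph{Step 1: the points of $Y$.} Let $y_i$ be a maximizer at $x_i\in R_i$. There are triples $(x_j,x_{j+1},y_j)$, $0\le j<i$, with $x_0\in R$. Put
\[
\varphi_j(y)=w(x_j)-\bar\beta(s(y))+g_{x_j}(y)\ge0,\qquad\text{so that }\varphi_j(y_j)=0 .
\]
By \eqref{eq:shift} with $r=\delta^2$, for every $y$,
\[
(1-t)\varphi_j(y)\le\varphi_{j+1}(y)-\varphi_{j+1}(y_j)+\zeta\delta^2\big(s(y)-s(y_j)\big).
\]
Taking $y=y_{j+1}$ shows that $s(y_j)$ is nondecreasing in $j$. Put $\Delta=s(y_i)-s(y_0)$. Taking $y=y_i$ and iterating, we get $\varphi_0(y_i)\le4i\delta^2\Delta\le4q\delta\Delta$.

Since $s$ is bounded, Lemma~\ref{lem:window} applies at $x_0$ for small $\delta$. Applied to $y_0$ with $\varepsilon=C\delta^2$, it gives $|s(y_0)-s_f|\le C\delta/q$. Applied to $y_i$ with $\varepsilon=C\delta^2+4q\delta\Delta$, it gives
\[
q^2(s(y_i)-s_f)^2\le C\delta^2+Cq\delta\,|s(y_i)-s_f| .
\]
Hence $|s(y_i)-s_f|\le C\delta/q$. It follows that $\varepsilon\le C\delta^2$, and so $W(x_0,y_i)\ge-C\delta^2$.

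\emph{Step 2: the sets $R_i$ have bounded overlap.} Consider the same chain. The function $w$ is Lipschitz and $d(x_j,x_0)\le\theta q\delta$, so $w(x_j)\le1$ for small $\delta$. Therefore $g_{x_j}(y_j)=\bar\beta(s(y_j))-w(x_j)\ge-H-2$. By \eqref{eq:shift} with $y=y_j$ and $y'=y_*$,
\[
w(x_{j+1})\ge\bar\beta(s(y_j))-g_{x_{j+1}}(y_j)\ge w(x_j)+\delta^2\big(s(y_j)+\theta g_{x_j}(y_j)\big)\ge w(x_j)+\tfrac12\delta^2 .
\]
In view of \eqref{eq:wR}, $R_j\cap R_0=\emptyset$ for $C<j\le q/\delta$.

By Lemma~\ref{lem:contraction}(1), a point of $R_i\cap R_{i+j}$ with $i\ge1$ has a unique predecessor, which lies in $R_{i-1}\cap R_{i+j-1}$. Going back $i$ steps produces a point of $R_0\cap R_j$. So no point lies in more than $C$ of the sets $R_i$, and
\[
\m(Z)\ge\frac{q}{C\delta}\,\m(R).
\]

\emph{Step 3: the measure of $Y$.} Let $Z'$ be the set of middle points of all $(\zeta v)$-triples at time $1-1/\zeta$ that start in $Z$. Then $\m(Z')\ge\zeta^{-N}\m(Z)\ge\frac12\m(Z)$. Let $(x,x',y)$ be such a triple and let $y'\in\Gamma(x')$. By Lemma~\ref{lem:points}(2),
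\[
\zeta^{-1}\big(c(x,y')-c(x,y)\big)\le c(x',y')-c(x',y)\le v(y)-v(y').
\]
So $y'$ also minimizes $c(x,\cdot)+\zeta v$. Thus $\Gamma(Z')\subset Y$, and \eqref{eq:mass} finishes the proof.
\end{proof}

\subsection{From far ends to centers}
This is the only place where \eqref{cMCP} is used.

\begin{lem}\label{lem:three}
There is an absolute constant $C_0\ge2$ such that
\[
\m(\cC(C_0\delta))\ge\frac{\kappa q}{C}\,\m(Y).
\]
\end{lem}

\begin{proof}
Choose distinct points $x_1,\dots,x_m\in R$ such that every $x\in R$ has $\sup|g_x-g_{x_i}|\le\delta^2$ for some $i$. Define the cells
\[
L_i=\{y\mid g_{x_i}(y)\le g_{x_j}(y)\text{ for all }j\}.
\]
They cover $X$, and each contains $y_*$. By \eqref{eq:split} and \eqref{gLp}, the set $e_{x_i}^{-1}(L_i)$ is convex. By Lemma~\ref{lem:contraction}(2), applied with $F=\{x_1,\dots,x_m\}$ and $\psi=-c(\cdot,y_*)$, distinct cells meet in null sets. It therefore suffices to prove the estimate inside one cell.

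Fix $i$ and write $x=x_i$. Let $p_*$ be a lift of $y_*$ at $x$, and put
\[
E=e_x^{-1}(Y\cap L_i),\qquad E'=e_x^{-1}(\cC(C_0\delta)\cap L_i),\qquad f(p)=\frac{|p|^2-|p_*|^2}{2\ell}.
\]
By \eqref{eq:split}, $f=(s+\theta g_x)\circ e_x$ on $P_x$. Let $f_0=s_f+\theta\beta(s_f)$ and $f_c=s_c+\theta V_*$. By \eqref{eq:levels},
\[
0.99\le f_0\le1.01,\qquad 0.79\le f_c\le f_0-\tfrac1{5K}.
\]

Let $p\in E$ and $y_0=e_x(p)$. By Lemma~\ref{lem:two}, the definition of $L_i$, and (R2), we have $-C\delta^2\le W(x,y_0)\le0$. Hence $|g_x(y_0)-\beta(s_f)|\le C\delta$. As $\theta\le1/q$, it follows that
\begin{equation}\label{eq:thin}
|f(p)-f_0|\le C\delta/q\qquad\text{for all }p\in E .
\end{equation}
In particular $|p|>|p_*|$. Also $y_0,y_*\in S(x,Hb)$.

Put $p(\tau)=p_*+\tau(p-p_*)$, and let $\mathcal T(p)$ be the set of $\tau\in[0,1]$ with $|f(p(\tau))-f_c|\le\delta$. The function $\tau\mapsto f(p(\tau))$ is convex and vanishes at $0$. By \eqref{eq:size}, its slope on $[0,1]$ is at most $f(p)+|p-p_*|^2/(2\ell)\le14$. Therefore
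\begin{equation}\label{eq:times}
\mathcal T(p)\subset[\tfrac34,1],\qquad |\mathcal T(p)|\ge\delta/7 .
\end{equation}

We claim that $p(\tau)\in E'$ whenever $\tau\in\mathcal T(p)$. The point $y=e_x(p(\tau))$ lies in $L_i$ and in $S(x,Hb)$, by convexity. In particular $|s(y)|\le2$. Property (R1) and Lemma~\ref{lem:segment} give
\[
V_*-r(s(y)-s_c)-C\delta^2\le g_x(y)\le\Phi_*+k(s(y))+C\delta^2 .
\]
So $|g_x(y)-V_*|\le C|s(y)-s_c|+C\delta^2$. Since $|s(y)-s_c+\theta(g_x(y)-V_*)|\le\delta$, we conclude that $|s(y)-s_c|\le2\delta$. Using Lemma~\ref{lem:segment} again, together with $|r+k'(s_c)|\le C\delta$,
\[
\Phi(y_0,y)\ge\Phi_*+k(s_c)-r(s(y)-s_c)-k(s(y))-C\delta^2\ge\Phi_*-C\delta^2 .
\]
This proves the claim, for a large absolute constant $C_0$.

For $\tau\in[\frac34,1]$, let $E_\tau=\{p\in E\mid\tau\in\mathcal T(p)\}$, and let $E'_\tau\subset E'$ be its image under $p\mapsto p(\tau)$. By \eqref{cMCP} and \eqref{eq:times},
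\[
\int_{3/4}^1\sigma_x(E'_\tau)\,d\tau\ge\kappa\int_{3/4}^1\sigma_x(E_\tau)\,d\tau\ge\frac{\kappa\delta}{7}\,\sigma_x(E).
\]
On the other hand, fix $p'\in E'$. The function $\varsigma\mapsto f(p_*+\varsigma(p'-p_*))$ is convex and vanishes at $0$. On $[1,\frac43]$, its slope is therefore at least $\frac12$ from the first point where its value is at least $0.9$. If $p'\in E'_\tau$, then by \eqref{eq:thin} its value at $\varsigma=1/\tau$ is within $C\delta/q$ of $f_0$. So the set of such $\tau$ has length at most $C\delta/q$. By Tonelli's theorem,
\[
\int_{3/4}^1\sigma_x(E'_\tau)\,d\tau\le\frac{C\delta}{q}\,\sigma_x(E').
\]
Since $\sigma_x(E)=\m(Y\cap L_i)$ and $\sigma_x(E')=\m(\cC(C_0\delta)\cap L_i)$, the lemma follows.
\end{proof}

\section{Strict $c$-convexity and H\"older continuity}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Suppose that $\omega(h)\le2h^\alpha$ fails for some $h>0$. Lemmas~\ref{lem:one}, \ref{lem:two} and~\ref{lem:three} give
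\[
\m(\cC(C_0\delta))\ge\frac{\kappa q^2}{C\Lambda^2}\,\m(\cC(\delta))=\frac{C_*^{2N}}{C}\,\m(\cC(\delta))
\]
for all sufficiently small $\delta$. The constants $C$ and $C_0$ do not depend on $C_*$. We may therefore fix $C_*$ so large that $C_*^{2N}/C\ge2C_0^{2N}$ for every $N\ge1$. For a small $\delta_0>0$ and $\delta_j=C_0^{-j}\delta_0$, we obtain
\[
\m(\cC(\delta_j))\le2^{-j}C_0^{-2Nj}.
\]
But $\Phi(y_0^\sharp,\cdot)$ and $s$ are Lipschitz. So $\cC(\delta_j)$ contains the ball of radius $\varepsilon_0\delta_j^2$ about $y^\sharp$, for some $\varepsilon_0>0$ independent of $j$. By \eqref{eq:balls},
\[
\m(\cC(\delta_j))\ge(\varepsilon_0\delta_0^2)^NC_0^{-2Nj}.
\]
This is a contradiction for large $j$.

Hence $\omega(h)\le2h^\alpha$ for all $h>0$. With $C=60H^2C_*$ in the definition of $\gamma$ we have $2\gamma\le\alpha$. Since $\omega\le1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
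Let $(x,y),(x',y')\in\Gamma$ and put $\varepsilon=d(x,x')\le1$. The function $G$ is $2$-Lipschitz in each variable, so $y,y'\in S(x,2\varepsilon)$. The map $e_x$ is $1$-Lipschitz. By Lemma~\ref{lem:diam} and Theorem~\ref{thm:sections}, letting $h\downarrow0$ in the latter if $\varepsilon=0$,
\[
d(y,y')^2\le8\big(2\varepsilon+\omega(2\varepsilon)\big)\le48\,\varepsilon^{2\gamma}.
\]
Thus $\Gamma$ is the graph of a map $T$ with $d(T(x),T(x'))\le7d(x,x')^\gamma$.

The hypotheses are symmetric in $\mu$ and $\bar\mu$, so $\Gamma^{-1}$ is also the graph of a map satisfying this bound. Hence $T$ is a homeomorphism, and both potentials are strictly $c$-convex. Every solution of \eqref{OT} is supported in $\Gamma$, and therefore equals $(\mathrm{id},T)_\#\mu$. Undoing the normalization of the diameter gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
By Lemmas~\ref{lem:MTW} and~\ref{lem:limit}, these spaces satisfy the hypotheses of Theorem~\ref{thm:main} with $N=n$ and $\kappa=\kappa(n,L)$.
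\end{proof}

\end{document}
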